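\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Limit Cycles of Weakly Damped Magnetizations\\ in Strong Rotating Driving Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The limit cycles of the Landau--Lifshitz--Gilbert equation for a uniaxial
spin in a circularly polarized field are counted. For weak damping we prove
that at most two of them coexist in the parameter region where the undamped
system has a separatrix. The bound is attained, and the possible
arrangements of the cycles are listed. For arbitrary damping $\Gamma$ the
degenerate Arnold--Takens--Bogdanov point is located in closed form. It
exists if and only if $\Gamma<\sqrt3$, and its codimension is always
exactly three.
\end{abstract}

\section{Introduction}
A small ferromagnet in a rotating field is one of the few strongly driven
magnetic systems whose bifurcations can be surveyed globally. Its
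magnetization ${\bf S}=(x,y,z)$, $|{\bf S}|=1$, obeys
\[
\dot{\bf S}=-{\bf S}\times({\bf H}+\Gamma\,{\bf S}\times{\bf H}),\qquad
{\bf H}=(h_\bot\cos\omega t,\;h_\bot\sin\omega t,\;H_z-aS_z).
\]
In the rotating frame, with $-at$ as the new time and a suitable
orientation of the $x$ axis, this becomes
\begin{equation}\label{eom}
\dot{\bf S}=\nabla E\times{\bf S}+\Gamma\,\nabla(E-\Omega z),\qquad
E=\tfrac12(z+p)^2+hx .
\end{equation}
Here $\nabla$ is the gradient on the sphere, $p=(\omega-H_z)/a$,
$\Omega=\omega/a$ and $h=|h_\bot/a|>0$. Limit cycles of eq.(\ref{eom})
describe modulated, in general quasiperiodic, precession in the laboratory.

Tr\"axler, Just and Sauermann \cite{TJS} computed the bifurcation diagram
at $\Gamma=0.1$ by numerical continuation and concluded that it is
complete. They found a degenerate Arnold--Takens--Bogdanov (ATB) point
between $h=0.5$ and $h=0.8$, and they singled out the limit of weak damping
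as an open issue. The phase portraits were studied further by Bertotti,
Mayergoyz, Serpico and coworkers \cite{BSM,BMMS}, who also developed the
averaging method for such equations \cite{book} and included spin transfer
torques \cite{Bonin}. Averages for $p=0$ were expressed through elliptic
integrals in ref.\cite{Tani}. To our knowledge none of these works bounds
the number of limit cycles. Continuation cannot do so, since a pair of
cycles may be born far from every known branch. Nor does the Hamiltonian
alone decide the matter. With the same $E$ and another relaxation law Hicke
and Dykman found three coexisting cycles \cite{HD}.

We settle the question for weak damping in the region
\begin{equation}\label{ast}
h>0,\qquad h^{2/3}+|p|^{2/3}\le1,\qquad \Omega\ \text{arbitrary},
\end{equation}
which is bounded by the Stoner--Wohlfarth astroid. Inside it the undamped
system has four fixed points and three families of closed orbits. The
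boundary contains the two curves
\begin{equation}\label{atb}
h=(1-w)^{3/2},\quad p=\pm w^{3/2},\quad \Omega=\mp\frac{1-w}{2\sqrt w},
\qquad 0<w<1,
\end{equation}
on which ATB points accumulate as $\Gamma\to0$. Our results are the
following.
\begin{itemize}
\item[(A)] For every compact subset of region (\ref{ast}) that avoids the
curves (\ref{atb}) there is a $\Gamma_0>0$ such that eq.(\ref{eom}) has at
most two periodic orbits on the whole sphere when $0<\Gamma<\Gamma_0$. Two
do occur, in the three arrangements listed in section 3.4.
\item[(B)] Let $\Gamma=\tan\vartheta>0$ be arbitrary and
$q=\tan^2(\vartheta/2)$. For $\Gamma\ne\sqrt3$ every fixed point with a
double zero eigenvalue is a nondegenerate ATB point, with one exception up
to symmetry. The exception exists if and only if $\Gamma<\sqrt3$, and it
lies at
\begin{equation}\label{hstar}
h^2=\frac{64\,(1+q)^3}{(1-3q)(5+q)^3}.
\end{equation}
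It has codimension exactly three and is unfolded generically by
$(p,h,\Omega)$.
\end{itemize}
Result (A) is derived in sections 2 and 3, and result (B) in the appendix.
No numerical computation enters.

\section{The Undamped Motion}
We first collect the properties of the Hamiltonian flow, $\Gamma=0$. The
symmetry $(y,z,p,\Omega)\to-(y,z,p,\Omega)$ allows us to take $p\ge0$. We
write $\eta=h^2$. The corner $p=0$, $h=1$ is postponed to section 3.4.

\subsection{The Fixed Points}
For $p>0$ the fixed points are $(h/v,0,-p/w)$, where $v=1-w$ and $w$ is a
root of
\[
F(w)=\eta/v^2+p^2/w^2-1 .
\]
With $\delta(w)=w-p^2/w^2$ one has
\begin{equation}\label{rules}
wvF'=2(wF+\delta),\qquad w\delta'=3w-2\delta ,
\end{equation}
and the Hessian of $E$ at a fixed point has determinant $-v\delta$. There
is a minimum of $E$ with $w>1$ and a maximum with $w<0$. Inside the astroid
the convex function $F$ has two more roots in $(0,1)$. The smaller one is a
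maximum and the larger one, $w_s$, is a saddle. For $p=0$ one has
$w_s=1-h$, and both maxima lie at $x=h$. In all cases
\begin{equation}\label{pos}
F>0,\qquad 0<\delta\le w\qquad\text{for } w_s<w<1 .
\end{equation}

The separatrix is a figure eight. It divides the sphere into three regions,
each filled with closed orbits around a centre. The outer region
${\cal A}_0$ contains the minimum. The lobes ${\cal A}_+$ and ${\cal A}_-$
contain the maxima and lie above and below the parallel through the saddle.
On the astroid ${\cal A}_-$ is absent and the saddle has become a cusp.

\subsection{The Closed Orbits}
For $u=z+p$ one finds $\dot u=hy$ and therefore
\begin{gather}
\dot u^2=R(u)=G+Bu-(u^2/2-A)^2,\nonumber\\
A=E-\eta,\qquad B=2\eta p,\qquad G=\eta(1-p^2-\eta-2A).\label{line}
\end{gather}
It is useful to regard $A,B,G$ as independent. The derivative with respect
to the energy, denoted by a prime, is then $\partial_A-2\eta\partial_G$.

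A closed orbit covers an interval $|u-c|\le\ell$. With $\nu=u-c$,
\[
R=\tfrac14(\ell^2-\nu^2)\,\Pi(\nu),\qquad \Pi=(2c+\nu)^2-Y>0,\qquad
B=\tfrac12c(\ell^2-Y).
\]
The midpoint $c$ is positive in ${\cal A}_+$ and negative in ${\cal A}_-$.
In ${\cal A}_0$ we have $Y<0$, so that $c>0$ for $p>0$. Define
\[
J_j=\oint u^j\,dt,\qquad K_j=\oint u^jR\,dt,\qquad N=\tfrac52K_2-AK_0 .
\]
For $c,\nu>0$ one has $\Pi(\nu)>\Pi(-\nu)$, which gives
\begin{equation}\label{mid}
J_1<cJ_0,\qquad K_1>cK_0\qquad(c>0).
\end{equation}

The derivatives of $\dot u$ and $u\dot u$ have zero mean. Hence
$J_3=2AJ_1+BJ_0$ and $3J_4=8AJ_2+6BJ_1+4(G-A^2)J_0$. Differentiating
$K_j=\oint u^j\sqrt R\,du$ we obtain $\partial_GK_j=J_j/2$,
$\partial_BK_j=J_{j+1}/2$ and
\begin{equation}\label{dA}
\partial_AK_0=\tfrac12J_2-AJ_0,\qquad \partial_AK_1=\tfrac12BJ_0,\qquad
\partial_AN=GJ_0+2BJ_1 .
\end{equation}
Equality of the mixed derivatives yields
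\begin{equation}\label{mixed}
\begin{aligned}
\partial_AJ_1&=B\,\partial_GJ_0,&\qquad \partial_GJ_1&=\partial_BJ_0,\\
\partial_AJ_2&=J_0+B\,\partial_BJ_0,&
\partial_GJ_2&=\partial_AJ_0+2A\,\partial_GJ_0 .
\end{aligned}
\end{equation}
Thus all derivatives of $J_1$ and $J_2$ are governed by the period $J_0$.
The substitution $\nu=\ell(1-T)/(1+T)$, $s=c^2+\Pi(-\ell)T/4$ expresses the
period through the classical resolvent cubic of $R$,
\begin{equation}\label{dual}
J_0=2\int_{c^2}^\infty\frac{ds}{\sqrt{Q(s)}},\qquad
Q=s^3-2As^2+Gs-B^2/4 .
\end{equation}
Here $c^2$ is the largest real root of $Q$, and
\begin{equation}\label{rrho}
Q(c^2+\xi)=\xi(\xi^2+\rho r\xi+r^2),\qquad
r=\tfrac14\sqrt{\Pi(\ell)\Pi(-\ell)},\qquad (\rho^2-4)r^2=\ell^2Y .
\end{equation}

\subsection{The Separatrix}
On the separatrix $Q$ has the double root $s_s=\eta w_s/v_s$. We speak of
saddle units if $u$ and $\Omega$ are measured in units of $\sqrt{s_s}$ and
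$A$ and $\eta$ in units of $s_s$. The saddle then lies at $u=-\kappa$ with
$0\le\kappa\le1$, the astroid corresponds to $\kappa=1$, and
\begin{gather*}
A=1+\kappa^2/2,\qquad B=2\kappa,\qquad G=1+2\kappa^2,\qquad
R=\tfrac14(u+\kappa)^2\big(4-(u-\kappa)^2\big),\\
\eta=\tau:=v_s/w_s,\qquad z_s^2=\kappa^2/(\kappa^2+\tau).
\end{gather*}
Put $\kappa=\cos\theta$ and $I_j=\oint(u+\kappa)^jdt$. The two loops give
\begin{equation}\label{loops}
\begin{aligned}
{\cal A}_+:&\quad I_1=4(\pi-\theta),&\quad I_2&=8\sin\theta+8\kappa(\pi-\theta),\\
{\cal A}_-:&\quad I_1=-4\theta,& I_2&=8\sin\theta-8\kappa\theta ,
\end{aligned}
\end{equation}
and the values for ${\cal A}_0$ are their sums. The integrals $K_0$, $K_1$
and $N$ are homogeneous of degree $3$, $4$ and $5$ if $A,B,G$ carry the
weights $2,3,4$. Euler's relation and eq.(\ref{dA}) then give on the
separatrix
\begin{equation}\label{sep}
\begin{aligned}
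6K_0&=(2+\kappa^2)I_2+2\kappa(1-\kappa^2)I_1,\\
2K_1&=\tfrac32\kappa I_2+(1-\kappa^2)I_1,\\
N&=(1+2\kappa^2)I_2+2\kappa(1-\kappa^2)I_1 .
\end{aligned}
\end{equation}

\section{The Weakly Damped System}
We now switch on the damping. The problem is first reduced to the shape of
one function in each of the three regions. The lobes and the outer region
need different arguments, and the results are combined in section 3.4.

\subsection{Method of Analysis}
The energy changes at the rate
$\Gamma(|\nabla E|^2-\Omega\nabla z\cdot\nabla E)$. Along the undamped
orbits
\[
\eta|\nabla E|^2=(u^2+\eta)R+\ddot u^2,\qquad
\eta\,\nabla z\cdot\nabla E=2uR+\frac{d}{dt}\big[(E-u^2/2)\dot u\big],
\]
and a partial integration gives $\oint\ddot u^2dt=\oint(3u^2/2-A)R\,dt$.
In particular $N>0$. To first order the energy gain per turn is
$\Gamma f/\eta$, with the Melnikov function
\begin{equation}\label{mel}
f=N+\eta K_0-2\Omega K_1=2K_1(\Phi-\Omega),\qquad
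\Phi=\frac{N+\eta K_0}{2K_1}.
\end{equation}
A simple zero of $f$ produces a hyperbolic limit cycle \cite{GH}. Threshold
functions like $\Phi$ are familiar from ref.\cite{book}. The function
$\Phi$ has the sign of $c$. At a centre, located at $u=c$, the function $f$
always vanishes and
\begin{equation}\label{hopf}
\Phi=c+\frac{\eta}{2c}+\frac{B}{4c^2}.
\end{equation}

By Gauss's theorem and eq.(\ref{dA}),
\begin{equation}\label{f1}
f'=\eta\oint\nabla^2(E-\Omega z)\,dt
=(G-\eta^2-\Omega B)J_0+2(B+\Omega\eta)J_1-2\eta J_2 .
\end{equation}
At a fixed point the integrand $\nabla^2(E-\Omega z)$ equals
\[
\sigma(w)=\eta/v-\Lambda/w+3w-2,\qquad \Lambda=p^2+2p\Omega .
\]
It vanishes at the saddle if $\Lambda=\Lambda_s:=w_s(2w_s-1-v_sz_s^2)$. For
$p>0$ this means, in saddle units,
\begin{equation}\label{Oms}
\Omega=\Omega_s:=\frac{1-\tau-2\kappa^2}{2\kappa}.
\end{equation}
On the astroid this condition defines the curves (\ref{atb}).

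The function $f$ contains elliptic integrals of all three kinds. We shall
write $f''$ as an Abel transform of an algebraic kernel. The idea of
reading off zeros from such a kernel underlies the criterion of Grau,
Ma\~nosas and Villadelprat \cite{GMV}. That criterion does not apply as it
stands, because $R$ is quadratic in the energy.

\subsection{The Lobes}
In a lobe $A$ runs from the separatrix value $A_s$ up to the value $A_c$ at
the centre.

\subsubsection{The Kernel}
Differentiation of eq.(\ref{f1}) with the help of eq.(\ref{mixed}) gives
\begin{align*}
f''={}&-4\eta J_0+(G+3\eta^2-\Omega B)\,\partial_AJ_0
-(6\eta B+4\Omega\eta^2)\,\partial_BJ_0\\
&+\big[2B^2+4\Omega\eta B+8\eta^2A-2\eta(G-\eta^2)\big]\partial_GJ_0 .
\end{align*}
We insert eq.(\ref{dual}), taking finite parts at the lower limit, and add
the vanishing integral of $-8\eta\,d(s/\sqrt Q)$. With $s=\eta w/v$ the
result is
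\[
f''=2\eta\int_{c^2}^\infty\frac{s(s+\eta)\sigma-3Q}{Q^{3/2}}\,ds .
\]
On the line (\ref{line}) the cubic is linear in $A$:
\[
Q=s(s+\eta)(U-2A),\qquad U=\eta/v-p^2/w-w+1+p^2-2\eta,\qquad U'(w)=F .
\]
Moreover $ds/\sqrt{s(s+\eta)}=dw/(v\sqrt w)$ and $U(w_s)=2A_s$. For $A>A_s$
the range of integration lies in $w>w_s$, where $U$ increases. A partial
integration leads, for both lobes, to
\begin{equation}\label{abel}
f''(A)=2\eta\int_{2A}^\infty\frac{k\,dU}{\sqrt{U-2A}},\qquad
k=\frac1F\left[2\Big(\frac{\sigma}{v\sqrt w\,F}\Big)'-\frac{3}{v\sqrt w}\right].
\end{equation}
Using the rules (\ref{rules}) one finds
\begin{gather*}
k=k_1\,(\Lambda-L),\qquad k_1=\frac{b}{w^{5/2}v^2F^3}>0,\qquad
L=w\Big(\frac\eta v+3w-2\Big)-\frac{wvFn}{b},\\
b=(3-w)F+4\delta,\qquad n=(2-3w)F+2\delta+10w-2 .
\end{gather*}
The function $L$ starts from $\Lambda_s$ at $w_s$ and tends to $+\infty$ as
$w\to1$. The function $1/k_1$ vanishes at $w_s$. From
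\begin{align*}
wvb'&=w(5-w)F+(6w-2)\delta+12wv,\\
wvn'&=w(1-3w)F-2w\delta+16wv
\end{align*}
we obtain
\begin{equation}\label{LD}
L'=FH/b^2,\qquad (1/k_1)'=w^{3/2}vF^2D/b^2,
\end{equation}
with the polynomials
\begin{align*}
D={}&\tfrac12(15-6w-w^2)F^2+(30-6w)\delta F+24\delta^2-12wvF,\\
H={}&(3+12w-9w^2)F^2+\big[15w^3+35w^2-15w-3+(3+52w-15w^2)\delta\big]F\\
&+8w\big[5\delta^2+(10w-6)\delta-3v(1-5w)\big].
\end{align*}

\subsubsection{Monotonicity of the Kernel}
All estimates in this paragraph refer to $w_s<w<1$ and use eq.(\ref{pos}).
The rules (\ref{rules}) imply $F'\ge2F+8\delta$, $\delta'\ge1$ and
$(vF)'>0$. It follows that
\[
D'\ge F'(8F+24\delta)-4F^2-6\delta F+(18-6w)F+24\delta>0 .
\]
Since $D(w_s)\ge0$, the function $D$ is positive and increasing. Hence
$k_1$ decreases.

Next we show that $H/w^{3/2}$ increases wherever $H\le0$. Its derivative is
a positive multiple of $w^2v(H/w)'-vH/2$, and
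\begin{align*}
w^2v(H/w)'={}&2\delta\big[33w-3+67w^2-65w^3+(3-28w+65w^2)\delta\big]\\
&+F\big[3+152w^2-136w^3+45w^4+(3-41w+187w^2-45w^3)\delta\big]\\
&+F^2\big[-3+15w+39w^2-27w^3\big].
\end{align*}
The second bracket is at least $3$, because $3-41w+142w^2>0$. For
$w\ge1/6$ the third bracket is positive, and so is the first, because
$3-28w+65w^2\ge-1/65$. This settles the range $w\ge1/6$.

For $w\le1/6$ put $\beta=w-\delta\ge0$. Since $\eta\le1$ we have
$F\le11/25+\beta<1$. The terms of $H$ that contain $F$, divided by $F$, are
therefore at most
\[
\tfrac{11}{25}(3+12w-9w^2)+87w^2-12w-3-\beta(40w-6w^2)<0 .
\]
As $5\delta^2+(10w-6)\delta<0$ too, we get $H<-24wv(1-5w)$. The expression
for $w^2v(H/w)'$ exceeds $6\delta(11w-1)$. This is nonnegative for
$w\ge1/11$. For smaller $w$ it is at least $-6w(1-11w)$, which is
outweighed by $-vH/2>12w(1-7w)$. The claim follows.

Thus $H$ is negative on an initial interval $(w_s,w_*)$, which is empty if
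$H(w_s)\ge0$, and positive beyond it. On the initial interval
eq.(\ref{LD}) shows that
\[
-L'/(1/k_1)'=-H/(w^{3/2}vFD)
\]
decreases. Both $\Lambda_s-L$ and $1/k_1$ vanish at $w_s$. By the monotone
form of l'H\^opital's rule their quotient $k_1(\Lambda_s-L)$ decreases as
well.

Suppose now that $\Lambda\ge\Lambda_s$ or $H(w_s)\ge0$. We call this the
regular case. Write $k=k_1(\Lambda-\Lambda_s)+k_1(\Lambda_s-L)$ on the
initial interval, and use $L'>0$ beyond it. We see that $k$ decreases as
long as it is positive and stays negative afterwards. Let $U_0$ be the
point where it turns negative. For $2A\ge U_0$ eq.(\ref{abel}) gives
$f''<0$. For $2A<U_0$ it reads
\[
\frac{f''}{2\eta}=\int_0^\infty\max\{k(2A+\xi),0\}\frac{d\xi}{\sqrt\xi}
-\int_{U_0}^\infty\frac{|k|\,dU}{\sqrt{U-2A}} .
\]
The first integral decreases with $A$ and the second has a positive
derivative. Consequently, \emph{in the regular case $f''$ has at most one
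zero. It is simple, and $f''$ is negative beyond it.}

\subsubsection{The Remaining Case}
Let $H(w_s)<0$. In saddle units
\[
H(w_s)=\frac{8w_s\tau\,(8\kappa^4+4\kappa^2+9\tau-3\tau^2)}{(1+\tau)(\kappa^2+\tau)^2},
\]
so that
\begin{equation}\label{tau}
3\tau(\tau-3)>8\kappa^4+4\kappa^2 .
\end{equation}
This forces $\tau>3$ and $\tau>4\kappa^2$. In particular $w_s<1/4$ and
$\Lambda_s<0$. Hence $\Lambda\le\Lambda_s$ requires $p>0$ and
$\Omega\le\Omega_s<0$. In ${\cal A}_+$ the function $f$ is then positive,
with a simple zero at the centre. Only ${\cal A}_-$ needs attention.

Let $f_s$ denote $f$ at $\Omega=\Omega_s$, which is a regular case.
Eqs.(\ref{f1},\ref{loops}) give the finite limit
\[
f_s'(A_s)=8\tau\theta\left(-\Omega_s-\frac{2\kappa}{\tau}-\frac{2\sin\theta}{\theta}\right).
\]
We use the Cusa--Huygens inequality $\sin\theta/\theta<(2+\cos\theta)/3$
and then eq.(\ref{tau}). The bracket, multiplied by $6\kappa\tau$, exceeds
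\[
3\tau^2+(2\kappa^2-8\kappa-3)\tau-12\kappa^2
>2(1-\kappa)\big[(3-\kappa)\tau-4\kappa^2(1+\kappa)\big]>0 .
\]
So $f_s'(A_s)>0$.

For $\Omega<\Omega_s$ we have $f'=f_s'+2(\Omega_s-\Omega)K_1'$. In
${\cal A}_-$, where $u<0$, the quantity $2K_1'=BJ_0-2\eta J_1$ is positive.
Furthermore $K_1''<0$, by eq.(\ref{abel}) and $k_1>0$. Thus $f'>0$ as long
as $f_s''\ge0$, and $f''<0$ afterwards. For all $\Omega\le\Omega_s$ the
function $f'$ therefore has at most one zero, which is simple.

\subsubsection{The Zeros}
Zeros in $(A_s,A_c]$ are counted with multiplicity, and a zero at $A_s$ is
counted once. Apart from the trivial case $f>0$, we have shown that $f'$
has at most two zeros in $(A_s,A_c]$. If it has two, it is negative to the
left of them. Rolle's theorem gives the following statements for either
lobe.
\begin{itemize}
\item[(i)] The function $f$ has at most three zeros in $[A_s,A_c]$, one of
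which is $A_c$. If three lie in $(A_s,A_c]$, then $f(A_s)>0$.
\item[(ii)] At an interior double zero $f''>0$. Every critical point of
$\Phi$ is thus a nondegenerate minimum of $|\Phi|$, and there is at most
one.
\item[(iii)] If $f(A_s)=0$ and $\sigma(w_s)=0$, then $f'(A_s)>0$, and the
only other zero is a simple one at $A_c$.
\end{itemize}
For (iii) note that $f''<0$ if $H(w_s)\ge0$. Otherwise the previous
paragraph applies.

\subsection{The Outer Region}
For $p=0$ we have $K_1=0$ and $f>0$ in ${\cal A}_0$. For $p>0$ we shall
prove that $\Phi'<0$. The integrals are estimated by varying $A$ at fixed
$B$ and $G$, which is not the physical direction.

\subsubsection{The Period}
Fix $B>0$ and $G>3(B/2)^{4/3}$. The condition $R\ge0$ places $A$ between
the two functions $u^2/2\mp\sqrt{G+Bu}$. The lower one is convex, with
minimum $A_b$. The upper one has a local maximum followed by a local
minimum $A_1$, which increases with $G$. For $A_b<A<A_1$ there is a single
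orbit, with $Y<0$. It shrinks to a centre at $A_b$ and becomes a separatrix
of the form of section 2.3, with $\kappa<1$, at $A_1$. Every orbit of
${\cal A}_0$ is of this kind. Indeed $1+2\kappa^2\ge3\kappa^{4/3}$ on the
physical separatrix, and $G$ grows as the energy decreases.

As $A$ increases so does $c$, since $\partial_Ac^2=2c^4/r^2$. The ratio
$G/c^4$ therefore decreases to $(1+2\kappa^2)/\kappa^4>3$. Choose units
with $c=1$ at the point considered, and put $G=3g^2$ with $g>1$.
Eq.(\ref{rrho}) gives
\[
G=3+r^2-2\rho r,\qquad B^2/4=1+r^2-\rho r<g^3 .
\]
Hence $r^2<(g-1)^2(2g+1)$, and
\begin{equation}\label{key}
r-2\rho=\frac{G-3}{r}>\frac{3(g+1)}{\sqrt{2g+1}}>2\sqrt3 .
\end{equation}

Since $|\rho|<2$, eq.(\ref{dual}) reads $J_0=4{\rm K}(m)/\sqrt r$, where
${\rm K}$ is the complete elliptic integral with parameter $m=(2-\rho)/4$.
Put ${\cal Y}=2\,d\ln{\rm K}/dm=\langle{\rm cn}^2\rangle/(1-m)$. The mean
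of ${\rm cn}^2$ is at most $1/2$, so $0<{\cal Y}\le2/(2+\rho)$. The
variations are
\begin{gather*}
r^2\,d(c^2)=2\,dA-dG+\tfrac12B\,dB,\qquad d(\rho r)=3\,d(c^2)-2\,dA,\\
d(r^2)=2\rho r\,d(c^2)-4\,dA+dG,\qquad
d\ln J_0=-\frac{dr}{2r}-\frac{{\cal Y}}{8}\,d\rho .
\end{gather*}
They yield
\begin{align*}
4r^3\,\partial_A\ln J_0&=4(r-\rho)+{\cal Y}\,(r^2-\rho r+\rho^2-3),\\
16r^3\,\partial_G\ln J_0&=-4(r-2\rho)+{\cal Y}\,(6+\rho r-2\rho^2),\\
4r^3B\,\partial_B\ln J_0&=-(1+r^2-\rho r)\big[4\rho+{\cal Y}\,(3-\rho^2)\big].
\end{align*}
All three are controlled by eq.(\ref{key}).
\begin{itemize}
\item The first is positive, because $r>\rho$ and
$r^2-\rho r+\rho^2\ge(r-2\rho)^2/4>3$.
\item The second is negative. With the bound on ${\cal Y}$ this reduces to
$r(4+\rho)>2(1+\rho)(3+\rho)$, which follows from $r>2(1+\rho)$.
\item The square bracket in the third is at most $0$ for $\rho\le-1$, and
less than $4(1+\rho)<2(r-1)$ for $\rho>-1$. In the latter case
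$1+r^2-\rho r<1+r+r^2$. So $B\,\partial_B\ln J_0>-1/2$.
\end{itemize}
In view of eq.(\ref{mixed}) we arrive at
\begin{equation}\label{mono}
\partial_AJ_0>0,\qquad \partial_AJ_1<0,\qquad \partial_AJ_2>J_0/2 .
\end{equation}
These inequalities remain strict at $A_b$. Finally, the time derivative of
$(2c+\nu)\dot\nu/\Pi$ has zero mean, which gives
\begin{equation}\label{J2}
J_2-c^2J_0=-Y\oint\frac{\ell^2-\nu^2}{\Pi}\,dt>0 .
\end{equation}

\subsubsection{The Threshold Function}
By eq.(\ref{dA}),
\[
M:=\frac{2K_1}{B}=\int_{A_b}^AJ_0\,dA,\qquad
Z:=\frac{BN-2GK_1}{2B^2}=\int_{A_b}^AJ_1\,dA .
\]
At $A_1$ eq.(\ref{sep}) gives
\[
2B^2Z=\tfrac12\kappa(1+2\kappa^2)I_2-(1-\kappa^2)(1-2\kappa^2)I_1 .
\]
This is positive, since $I_2>16\sin\theta$ and
$I_1=8\arcsin\kappa<8\kappa/\sin\theta$. By eq.(\ref{mono}) $Z$ is concave,
so it is positive throughout. Let the label $b$ refer to $A_b$, and put
$\lambda=Z/M$. Then $0<\lambda\le c_b$ and
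\begin{equation}\label{phi0}
\Phi=G/B+2\lambda+\eta K_0/(2K_1).
\end{equation}
Eq.(\ref{f1}), taken at $\Omega=\Phi$, becomes
\begin{align*}
2K_1\Phi'={}&2B\,[J_1-\lambda J_0]
+\eta\Big[2\Big(\frac GB+2\lambda\Big)J_1-2J_2-\frac{K_0J_0}{M}\Big]\\
&+\eta^2\Big[\frac{K_0J_1}{K_1}-J_0\Big].
\end{align*}
We show that no bracket is positive.

With $\lambda$ frozen, $J_1-\lambda J_0$ has a negative derivative and zero
mean on $(A_b,A)$. The first bracket is therefore negative. Near the centre
it is of the exact order $A-A_b$, like $K_1$. The third bracket is negative
by eq.(\ref{mid}).

The second bracket is obviously negative if $J_1\le0$. Otherwise we use
the values $A_b=c_b^2/2-B/(2c_b)$ and $G=B^2/(4c_b^2)-Bc_b$ at the centre.
Eqs.(\ref{dA},\ref{mono},\ref{J2}) imply
\begin{align*}
2(G/B+2\lambda)J_1&\le\big(2c_b^2+B/(2c_b)\big)J_0^b,\\
2J_2&\ge(2c_b^2+A-A_b)J_0^b,\\
K_0J_0/M&\ge(K_0/M)J_0^b\ge(c_b^2/2-A)J_0^b .
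\end{align*}
The last two bounds add up to the first one.

Hence \emph{$\Phi'<0$ in ${\cal A}_0$, the centre included.} Comparison of
eqs.(\ref{phi0}) and (\ref{Oms}) shows in addition that the limit of $\Phi$
at the separatrix exceeds $\Omega_s$.

\subsection{Bifurcation Diagram}
Let $\Phi^s_0$ and $\Phi^s_\pm$ be the limits of $\Phi$ at the separatrix,
with $\Phi_0^s=\infty$ for $p=0$. They are given explicitly by
eqs.(\ref{loops}--\ref{mel}). The outer integrals are the sums of those of
the lobes, and $K_1<0$ in ${\cal A}_-$. Therefore
\[
\Phi_-^s<0<\Phi_+^s\le\Phi_0^s ,
\]
with equality only on the astroid. We count the zeros of $f$ away from the
separatrix, omitting one zero at each centre.
\begin{itemize}
\item For $\Omega<0$ only ${\cal A}_-$ contains zeros, and at most two.
\item For $0\le\Omega<\Phi^s_+$ only ${\cal A}_+$ contains zeros, and at
most two.
\item For $\Omega\ge\Phi_+^s$ there is at most one zero in ${\cal A}_+$, by
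(i), and at most one in ${\cal A}_0$. The latter requires
$\Omega>\Phi_0^s$.
\end{itemize}
Changes occur only at the Hopf values (\ref{hopf}), at the homoclinic
values $\Phi^s_j$, and at the single extremum that $\Phi$ may have in a
lobe. By (ii) the extremum is an ordinary saddle node bifurcation of limit
cycles.

It remains to pass from zeros to periodic orbits, uniformly in the
parameters. Suppose that (A) fails. Then there are convergent parameters
with $\Gamma\to0$ and three periodic orbits at each step. From now on $f$
refers to the limiting parameters. Along a subsequence each orbit tends to
a closed undamped orbit, to a centre, or to a part of the separatrix.
\begin{itemize}
\item Near a closed orbit the displacement of the return map, divided by
$\Gamma$, is analytic and tends to $f/\eta$. A zero of multiplicity $j$
attracts at most $j$ periodic orbits.
\item Near a centre we use the displacement on a line through the focus. A
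zero of $f$ of order $j$ corresponds to a zero of order $2j-1$. The focus
accounts for one zero and every cycle for two. At most $j-1$ orbits
converge to the centre.
\item Let $V$ be a thin neighbourhood of the separatrix, and suppose
$\sigma(w_s)\ne0$. Each loop takes an infinite time, so the integral of
$\nabla^2(E-\Omega z)$ over a long piece of it has the sign of
$\sigma(w_s)$. Hence there is a smooth function $\psi$ such that
$\nabla^2(E-\Omega z)+\dot\psi$ has this sign on the whole separatrix. Then
$e^{\Gamma\psi}$ is a Dulac function in $V$. No periodic orbit is
contractible in $V$, and each homotopy class contains at most one.
\item If $\sigma(w_s)=0$ we are inside the astroid, since the curves
(\ref{atb}) are excluded. Then $V$ contains only a hyperbolic saddle, and
contractible orbits are ruled out by their index.
\end{itemize}
A noncontractible orbit in $V$ separates one of the regions ${\cal A}_j$
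from the others. The divergence integrates to zero over its interior, so in
the limit $\Omega=\Phi^s_j$. Only one homotopy class can therefore occur.

If $\sigma(w_s)\ne0$, at most one orbit lies in $V$. By (i) and the list of
zeros above, at most one more lies elsewhere.

If $\sigma(w_s)=0$, the region is a lobe, because $\Phi_0^s>\Omega_s$. We
apply Roussarie's theorem \cite{Rou}. Near a hyperbolic saddle loop, at
energy distance $e$, the Melnikov function has an expansion
$a_0+a_1e\ln e+a_2e+\dots$. If $a_0=a_1=0\ne a_2$, at most two limit cycles
lie near the loop for all nearby parameters and small $\Gamma>0$. The
dependence of $E$ on $p$ and $h$ does no harm. Near the loop it is removed
by a smooth change of coordinates and time. By (iii) we have $a_2\ne0$, and
$f$ has no further zero that could produce an orbit.

At the corner $p=0$, $h=1$ we have $f>0$, and $\nabla^2(E-\Omega z)=-1$ at
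the degenerate maximum. No periodic orbit survives there. In every case at
most two orbits are possible, which proves the bound in (A).

The list of zeros allows three arrangements of two cycles, and all of them
occur.
\begin{itemize}
\item Take $p=0$, $h=3/5$. Then $\Phi_+^s=6\sqrt6/(5\pi)<1$, while
$\Phi=41/40$ at the centre of ${\cal A}_+$. Since $\sigma(w_s)=-1/5$, the
function $\Phi$ decreases near the separatrix. For $\Omega$ slightly below
$\Phi_+^s$ there are two nested cycles in ${\cal A}_+$.
\item Reversing the sign of $\Omega$ gives two nested cycles in
${\cal A}_-$.
\item Take $\kappa=1$, $\tau=5/3$. In saddle units
$\Phi_+^s=\Phi_0^s=23/9$, and the centre of ${\cal A}_+$ has $c=3$ and
$\Phi=10/3$. For $\Omega$ slightly above $23/9$ there is one cycle in
${\cal A}_+$ and one in ${\cal A}_0$.
\end{itemize}
The zeros are simple, so each arrangement persists on an open set of
parameters.

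\section{Conclusion}
For weak damping, and throughout the region with four fixed points, the
limit cycles of the rotationally driven spin are governed by a threshold
function of very simple shape. It is monotone in the outer region and has
at most one extremum in each lobe. The order of its values on the
separatrix then limits the total number of cycles to two. In this regime
the completeness inferred in ref.\cite{TJS} from continuation holds in a
strict sense: there are no hidden pairs of cycles and no triple cycles.

The degenerate ATB point has been treated without any restriction on the
damping. At $\Gamma=0.1$ eq.(\ref{hstar}) gives $h\approx0.720$, inside the
interval found in ref.\cite{TJS}. As a consequence two nested cycles occur
for every $0<\Gamma<\sqrt3$.

Some questions remain open. The constant $\Gamma_0$ is not explicit, so (A)
makes no statement about a prescribed value such as $\Gamma=0.1$. The
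estimate is not shown to be uniform near the curves (\ref{atb}). Outside
the astroid the kernel of section 3.2 may change sign more than once. We
expect the bound two to hold there as well, but we have not proved it.

\section*{Appendix: The Degenerate Arnold--Takens--Bogdanov Point}
Here $\Gamma>0$ is arbitrary, and auxiliary symbols are defined afresh. Put
$z=\tanh\xi$, $x+iy=-e^{i\varphi}/\cosh\xi$ and $\zeta=\xi+i\varphi$. The
poles are not fixed points, and eq.(\ref{eom}) becomes
\[
\dot\zeta=(\Gamma+i)(z+\Delta+ig+h\sinh\zeta),\qquad
g=\frac{\Gamma\Omega}{1+\Gamma^2},\quad \Delta=p-\Gamma g .
\]
For $a=-1$ the parameters of ref.\cite{TJS} are $\Delta$ and $\gamma=-g/h$.
With $C+i\Sigma=he^{i\varphi}\cosh\xi$ the Jacobian has
\[
\det=(1+\Gamma^2)\big[C(C+1-z^2)+z^2\Sigma^2\big],\qquad
{\rm tr}=\Gamma(1-z^2+2C)-2z\Sigma .
\]
If both vanish, then $C\ne0$ and $z\ne0$. With $\mu=z\Sigma/C$ and
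$q=\mu^2$ the two conditions read
\begin{equation}\label{nil}
1-z^2=-C(1+q),\qquad \Gamma=2\mu/(1-q).
\end{equation}
Thus $\mu=\tan(\vartheta/2)$ or $\mu=-\cot(\vartheta/2)$. At a fixed point
$\Sigma=-g$ and $C=\bar C(z):=-1-\Delta/z$. The fixed points are the zeros
of the first of the following functions, and their trace is the second:
\[
{\cal Q}(z)=\frac{h^2}{1-z^2}-g^2-\bar C^2,\qquad
T(z)=\Gamma(1-z^2+2\bar C)+2gz .
\]

We convert the system into an equation of second order for $\xi$, with
$v=\dot\xi$. Define
\begin{gather*}
n=\frac{(1+\Gamma^2)z}{1+\Gamma^2z^2},\qquad
\chi=\frac{\Gamma(1-z^2)}{1+\Gamma^2z^2},\qquad
W=\frac{h^2(1+\Gamma^2z^2)}{1-z^2},\\
k=-g-\Gamma z\bar C,\qquad \bar X=\bar C-\Gamma gz,\qquad X=C+\Gamma z\Sigma .
\end{gather*}
Then $X+i(k-v)=(1-i\Gamma z)(C+i\Sigma)$, so $X^2=W-(k-v)^2$.
Differentiation gives
\[
\dot v=-nX(X-\bar X)+v\big[2\chi X+\Gamma(1-z^2)-n(k-v)\big]
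=\sum_{j\ge0}F_j(\xi)\,v^j .
\]
The expansion is legitimate, because $X=C(1+q)/(1-q)\ne0$ at the point
(\ref{nil}). Let $X_0$ be the value of $X$ at $v=0$. It satisfies
$X_0^2-\bar X^2=(1+\Gamma^2z^2){\cal Q}$, and
\begin{align*}
F_0&=-nX_0(X_0-\bar X),&
F_1&=T+(X_0-\bar X)\Big(2\chi-\frac{nk}{X_0}\Big),\\
F_2&=2n+\frac{2\chi k}{X_0}-\frac{n\bar XW}{2X_0^3},&
F_3&=\frac{n\bar XkW}{2X_0^5}-\frac{\chi W}{X_0^3}.
\end{align*}
The two quadratic coefficients of the ATB normal form are therefore nonzero
multiples of ${\cal Q}''$ and $T'$, where primes now refer to $z$. At the
point (\ref{nil})
\[
z^2{\cal Q}''=\frac{2C^2(z^2+q)(3-q)}{(1-z^2)^2},\qquad
zT'=\Gamma C\,\frac{(5+q)z^2-1+3q}{1-z^2}.
\]
The first vanishes only for $q=3$, which means $\Gamma=\sqrt3$. The second
vanishes only if
\[
z^2=\frac{1-3q}{5+q},\qquad C=-\frac4{5+q},\qquad
\Delta=-\frac{(1+q)z}{5+q},\qquad g=\frac{4\mu}{(5+q)z}.
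\]
This is possible exactly for $q<1/3$, that is, for $\mu=\tan(\vartheta/2)$
and $\Gamma<\sqrt3$. The two signs of $z$ are related by the symmetry of
section 2. The relation $h^2=(1-z^2)(C^2+\Sigma^2)$ yields
eq.(\ref{hstar}).

We use the theorem of Dumortier, Roussarie and Sotomayor \cite{DRS}.
Suppose that the 4-jet of a singularity is equivalent to $\dot x=y$,
$\dot y=x^2\pm x^3y$. Then every family that crosses this stratum of
codimension three transversally is locally equivalent to
$\dot y=x^2+\mu_1+y(\mu_2+\mu_3x\pm x^3)$. Its bifurcation diagram contains
a region with two limit cycles.

To find the coefficient of $x^3y$ let $x$ be the deviation of $\xi$ from
the fixed point. The substitution $v=y\exp\int F_2\,dx$ removes $F_2$ and
multiplies $F_1/F_0$ by $\exp\int F_2\,dx$. Modulo exact forms and
multiples of $y\,dy-F_0\,dx$ one has $F_0y\,dx\equiv0$ and
$y^3dx\equiv-3xF_0y\,dx$. Give $x$ and $y$ the weights $2$ and $3$. Relative
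to $x^2$ the term $x^3y$ has weight $5$, whereas second order effects of
these reductions have weight at least $6$. The coefficient is therefore a
nonzero multiple of
\[
{\cal G}=\partial_\xi(F_1/F_0)+F_2F_1/F_0-3F_3 .
\]
Up to terms of second order in $x$,
\[
\frac{F_1}{F_0}=-\frac{2T}{(1+\Gamma^2)z{\cal Q}}-\frac{2\chi}{n\bar X}
+\frac{k}{\bar X^2}.
\]
At the degenerate point one finds
\begin{align*}
z^2T''&=-\tfrac12\Gamma C(1+5q),& z^3T'''&=3\Gamma C(1+q),\\
z^2{\cal Q}''&=\tfrac18C^2(3-q)(5+q),&
z{\cal Q}'''/{\cal Q}''&=-\frac{6q}{1+q},\\
\frac{z\bar X'}{\bar X}&=\frac{1+8q-q^2}{4(1+q)},&
zk&=\frac{\Gamma C(3-q)(1+q)}{2(5+q)},
\end{align*}
together with $k'=\Gamma$ and $zF_2=(3+18q-q^2)/(10+2q)$. In terms of
\[
\Theta=\frac{\Gamma(1-q)^2}{C(1-3q)(1+q)^2(5+q)}
\]
the three contributions are
\begin{align*}
\partial_\xi(F_1/F_0)&=\Theta\,(16-121q-51q^2+21q^3-q^4),\\
F_2F_1/F_0&=\Theta\,(3+18q-q^2)\Big[\frac{4(1+5q)}{3-q}-\frac{13-18q+q^2}{4}\Big],\\
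-3F_3&=\tfrac34\Theta\,(1+q)^2(13-18q+q^2).
\end{align*}
Their sum is
\[
{\cal G}=4\Theta\,\frac{(1-3q)^2(15-q)}{3-q},
\]
which never vanishes for $0<q<1/3$.

Finally, the fixed points of the whole family form a manifold with
coordinates $(z,C,z\Sigma)$. The Jacobian of $(\det,{\rm tr})$ with respect
to $(C,z\Sigma)$ is $-4z\Sigma(1+\Gamma^2)^2/\Gamma\ne0$. Along the
resulting regular curve (\ref{nil}) the coefficient $T'$ has a simple zero.
The family is thus transversal to the stratum, and (B) is proved.

\end{document}
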